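\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title[Vanishing viscosity for variational wave systems]
{The vanishing physical viscosity limit\\ for variational wave systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Variational wave equation, Kelvin--Voigt viscosity, dissipative weak solution, renormalization, convergence}

\begin{abstract}
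We study the nonlinear variational wave equation with physical (Kelvin--Voigt) viscosity. For all initial data of finite energy, and without any monotonicity of the wave speed, we prove that as the viscosity vanishes the solutions and their first derivatives converge strongly, along a subsequence. The limit is a global weak solution satisfying an energy inequality and a one-sided bound of Oleinik type. The result extends to strictly hyperbolic variational wave systems of any size, with any positive definite viscosity matrix, under a structural condition that admits genuinely nonlinear and linearly degenerate fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is the limit $\eps\to0$ in the viscous variational wave equation
\begin{equation}\label{eq:vw}
\pt^2u-c(u)\px\bigl(c(u)\px u\bigr)=\eps\,\pt\px^2u,\qquad t>0,\ x\in\R,
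\end{equation}
and in the systems of which it is the scalar case, for initial data
\begin{equation}\label{eq:data}
u|_{t=0}=u_0\in H^1(\R),\qquad \pt u|_{t=0}=u_1\in L^2(\R).
\end{equation}
The right-hand side of \eqref{eq:vw} is the Kelvin--Voigt, or physical, viscosity, an internal friction that acts on the velocity alone. In the variables $R=\pt u+c\,\px u$ and $S=\pt u-c\,\px u$ the equation becomes
\begin{equation}\label{eq:RS}
\begin{aligned}
\pt R-c\,\px R&=\tfrac{c'}{4c}(R^2-S^2)+\tfrac\eps2\px^2(R+S),\\
\pt S+c\,\px S&=\tfrac{c'}{4c}(S^2-R^2)+\tfrac\eps2\px^2(R+S).
\end{aligned}
\end{equation}

For $\eps=0$, equation \eqref{eq:vw} describes planar orientation waves in a nematic liquid crystal \cite{Sax,HS}. In that model $c^2=k_1\sin^2u+k_3\cos^2u$, so the speed is not monotone. Nonplanar motions lead to a system for splay and twist waves \cite{AH}. Both models come from an action that is quadratic in the derivatives of the field, with coefficients depending on the field.

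Smooth solutions of the inviscid equation may develop unbounded derivatives in finite time \cite{GHZ}, and two ways of continuing them have been studied. Conservative solutions were constructed in \cite{BZ,HR} and shown to be unique in \cite{BCZ}; for the splay--twist system with distinct speeds see \cite{ZZ12}. Dissipative solutions were constructed for monotone $c$ by Zhang and Zheng \cite{ZZ05}, who truncate the quadratic terms in \eqref{eq:RS}, and by Bressan and Huang \cite{BH}, who use characteristic coordinates. When $c'>0$ these solutions are distinguished by the property that $R$ and $S$ are locally bounded from below for $t>0$, see \cite{BHY}.

One expects viscosity to select dissipative solutions. For the Hunter--Saxton equation, a unidirectional asymptotic model of \eqref{eq:vw}, this question goes back to Hunter and Zheng \cite{HZ}. For the Camassa--Holm equation it was answered by Xin and Zhang \cite{XZ}. For the wave equation itself, the closest result we know is that of Zhang and Zheng \cite{ZZ01}. They replace the last terms in \eqref{eq:RS} by the artificial viscosities $\eps\px^2R$ and $\eps\px^2S$, and assume that $c$ is increasing and that $R,S\le0$ initially, which rules out blow-up. The upwind scheme of \cite{HKR} is analyzed under the same sign restrictions. To our knowledge, the limit in \eqref{eq:vw} beyond blow-up has remained open even for monotone $c$.

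We settle this problem for general $c$ and all data \eqref{eq:data}, and for a large class of systems (Theorem \ref{th:main}). Our guide is the work of Coclite, Karlsen, and Risebro \cite{CKR} on the Camassa--Holm equation. They design a difference scheme so that the \emph{derivative} of the approximation satisfies a scalar transport equation with the proper dissipation. That equation can be renormalized, which leads from the energy estimate to a one-sided bound, higher integrability, and strong convergence. Here the approximation is prescribed, and the cross-diffusion in \eqref{eq:RS} destroys both the maximum principle and the renormalized inequalities. We therefore design the unknowns instead. We mollify $R$ and $S$ on a scale between $\eps$ and $\eps^{3/4}$ and add a corrector. The new variables solve a system with diagonal viscosity, up to errors that are harmless even for renormalizations of quadratic growth. The estimate behind this step, and the principle that only the diagonal part of the viscosity matters for long waves, come from Kawashima's theory of small solutions \cite{Kaw}.

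The strong convergence arguments in \cite{XZ,CKR} rest on the one-sided bound, which in our case degenerates where $c'(u)=0$. We use instead the quotient
\[
\Phi=\frac{\ov{R^2}-\ov R^{\,2}}{1+\ov{R^2}},
\]
where bars denote weak limits. It satisfies a transport inequality whose coefficient is bounded independently of $R$, even if $R^2$ concentrates. The reason is that $(1,R,R^2)$ solves a linear system, a structure that also underlies the characteristic coordinates of \cite{BZ,HR}. In systems, three waves may in addition resonate, as in \cite{JMR}. We control this effect by an interaction estimate of Glimm type \cite{Gli} for the quotients $\Phi$ themselves. Convergence is proved along subsequences, and we make no claim of uniqueness for the limit.

Section \ref{sec:prelim} collects tools on weak convergence and transport inequalities. The systems and the theorem are presented in Section \ref{sec:main}. Sections \ref{sec:energy}--\ref{sec:highint} contain the a priori estimates, and Sections \ref{sec:basic} and \ref{sec:strong} the passage to the limit. In Section \ref{sec:ex} we return to the liquid crystal models.

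The letter $C$ stands for constants that may depend on the coefficients, a final time $T$, and the size of the data, but not on $\eps\in(0,1]$.

\section{Preliminaries}\label{sec:prelim}

We write $\Pi_T=(0,T)\times\R$ and $s^+=\max\{s,0\}$. The norm of $L^p(\R)$ is $\norm{\cdot}_p$. Unless indicated otherwise, $\int$ is taken over $\R$ and $\iint$ over $\Pi_T$. We often use $\norm{f}_\infty^2\le\norm{f}_2\norm{\px f}_2$.

The first part of the next lemma is the fundamental theorem on Young measures \cite{Ball}. The second combines Murat's lemma with the div-curl lemma \cite{Mur,Tar}.

\begin{lemma}\label{lem:tools}
{\rm(i)} A bounded sequence $z^\eps$ in $L^2(\Pi_T;\R^d)$ has a subsequence generating probability measures $\nu_{t,x}$ with the following properties. For continuous $F=F(t,x,z)$ put $\ov F=\int F\,d\nu_{t,x}$. Then $F(\cdot,z^\eps)\rightharpoonup\ov F$ in $L^1$ on each bounded set on which $F(\cdot,z^\eps)$ is equi-integrable. If $F\ge0$, then $\iint\ov F\le\liminf\iint F(\cdot,z^\eps)$. If almost every $\nu_{t,x}$ is a Dirac mass, then $z^\eps$ converges locally in measure.

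{\rm(ii)} For $k=1,2$, let $f_k^\eps\to f_k$ weakly-$\star$ in $L^\infty(\Pi_T)$, and let continuous functions $\lambda_k^\eps$ converge locally uniformly to $\lambda_k$, with $\lambda_1\ne\lambda_2$ everywhere. Suppose that $\pt f_k^\eps+\px(\lambda_k^\eps f_k^\eps)$ is the sum of a bounded sequence in $L^1_\loc$ and a null sequence in $H^{-1}_\loc$. Then $f_1^\eps f_2^\eps\to f_1f_2$ weakly-$\star$.
\end{lemma}

For the rest of this section $\lambda$ is bounded and continuous on $\Pi_T$, $\px\lambda\in L^\infty(0,T;L^2)$, and
\[
\T f=\pt f+\px(\lambda f),\qquad Df=\pt f+\lambda\px f .
\]
Differential inequalities are understood in the sense of distributions. We need a variant of the DiPerna--Lions commutator argument \cite{DL} in which one unknown is a measure.

\begin{lemma}\label{lem:Phi}
Let $w\in L^\infty(0,T;L^2)$, and let $\mu=\mu_t\otimes dt$ be a measure with $\mu_t\ge w(t)^2dx$ and $\mu_t(\R)\le C$. Suppose that $\T w=F_1$ and $\T\mu\le F_2$ with $F_1,F_2\in L^1(\Pi_T)$. Let $e(t,\cdot)$ be the density of the absolutely continuous part of $\mu_t$. Then $\Phi=(e-w^2)/(1+e)$ satisfies
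\begin{equation}\label{eq:Phi}
\T\Phi\le\frac{(e-\Phi)\px\lambda-2wF_1+(1-\Phi)F_2}{1+e}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(x)=1/(\pi(1+x^2))$ and $\tilde\chi=-x\chi'$. Both kernels have unit mass, and $0\le\tilde\chi\le2\chi$. Put $\chi_r=r^{-1}\chi(\cdot/r)$, define $\tilde\chi_r$ likewise, and let a superscript $r$ denote convolution with $\chi_r$ in $x$. Then $\T w^r=F_1^r+\mathcal C_r[w]$ and $\T\mu^r\le F_2^r+\mathcal C_r[\mu]$, where, at a fixed time,
\[
\mathcal C_r[\mu](x)=\px\lambda(x)\,\mu^r(x)-\int\tilde\chi_r(x-y)\frac{\lambda(x)-\lambda(y)}{x-y}\,d\mu_t(y).
\]
On the convex set $\{w^2\le e\}$ the function $\Phi(w,e)$ takes values in $[0,1]$, and
\[
\Phi_w=\frac{-2w}{1+e},\qquad\Phi_e=\frac{1-\Phi}{1+e}\ge0,\qquad
\Phi-w\Phi_w-e\Phi_e=\frac{e-\Phi}{1+e}
\]
are bounded. The pair $(w^r,\mu^r)$ lies in this set. The chain rule, justified by an auxiliary mollification in $t$, gives \eqref{eq:Phi} for $(w^r,\mu^r)$ with the sources $F_1^r+\mathcal C_r[w]$ and $F_2^r+\mathcal C_r[\mu]$.

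Let $\lambda^*(x)=\sup_{y\ne x}|\lambda(x)-\lambda(y)|/|x-y|$. By the maximal theorem, $\lambda^*\in L^\infty(0,T;L^2)$. Moreover,
\[
|\mathcal C_r[\mu]|\le3\lambda^*\mu^r,\qquad|\mathcal C_r[w]|\le3\lambda^*\,\chi_r*|w|\le3\lambda^*\sqrt{\mu^r}.
\]
Hence the commutators contribute at most $9\lambda^*$, in absolute value, to the right-hand side of \eqref{eq:Phi}.

By the differentiation theorem for approximate identities \cite[Ch.~III]{Ste}, the convolutions of $\mu_t$ with $\chi_r$ and with $\tilde\chi_r$ tend to $e$ almost everywhere as $r\to0$, and those of $w$ tend to $w$. For almost every $x$, the difference quotient of $\lambda$ is bounded in $y$ and tends to $\px\lambda(x)$ as $y\to x$. Thus both commutators tend to zero almost everywhere. Since $F_k^r\to F_k$ in $L^1$, dominated convergence yields \eqref{eq:Phi}.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\Psi,Z\ge0$ be bounded, and let $\px Z$ be a locally finite measure. Suppose that $\T\Psi\le F$ and $DZ\le-y$, with $F,y\in L^1_\loc$. If $f\in C^1([0,\infty))$ and $f,f'\ge0$, then
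\[
\T\bigl(f(Z)\Psi\bigr)\le f(Z)F-f'(Z)\,y\,\Psi.
\]
\end{lemma}

\begin{proof}
Let a subscript $r$ denote a standard mollification in $(t,x)$. Then
\[
DZ_r\le-y_r+\bigl(\lambda(\px Z)_r-(\lambda\px Z)_r\bigr).
\]
The last term tends to zero in $L^1_\loc$, because $\lambda$ is continuous. Now let $r\to0$ in $\T(f(Z_r)\Psi)\le f(Z_r)F+f'(Z_r)\Psi DZ_r$.
\end{proof}

\section{Viscous system and main result}\label{sec:main}

Let $u$ take values in $\R^n$. We consider the system
\begin{equation}\label{eq:sys}
\E(u):=\pt\bigl(G(u)\pt u\bigr)-\px\bigl(K(u)\px u\bigr)+H=\eps\,\px\bigl(B(u)\pt\px u\bigr),
\end{equation}
where $H=\frac12\nabla_u\bigl(K(u)\px u\cdot\px u-G(u)\pt u\cdot\pt u\bigr)$ and the gradient acts on the coefficients only. Thus $\E(u)=0$ is the Euler--Lagrange system for the action $\frac12\iint(G\pt u\cdot\pt u-K\px u\cdot\px u)$. The wave speeds $c_j(u)>0$ and polarizations $\xi_j(u)$ are defined by
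\[
K\xi_j=c_j^2G\xi_j,\qquad G\xi_j\cdot\xi_k=\delta_{jk},\qquad j,k=1,\dots,n.
\]
We assume the following.
\begin{enumerate}[label=(\textbf{A.\arabic*})]
\item\label{A1} The matrices $G,K,B$ are smooth, symmetric, and uniformly positive definite, and they are bounded together with their first derivatives.
\item\label{A2} The speeds are uniformly distinct: $\inf(c_{j+1}-c_j)>0$ for $1\le j<n$.
\item\label{A3} For each $j$, either $\xi_j\cdot\nabla c_j\equiv0$, or $\xi_j\cdot\nabla c_j$ vanishes only where $\nabla c_j=0$.
\end{enumerate}
By \ref{A1} and \ref{A2}, the $c_j$ and $\xi_j$ can be chosen smooth on $\R^n$. A field is \emph{linearly degenerate} in the first case of \ref{A3}, and \emph{genuinely nonlinear} if $\xi_j\cdot\nabla c_j$ never vanishes. Equation \eqref{eq:vw} corresponds to $n=1$, $G=B=1$, $K=c^2$, and then \ref{A2} and \ref{A3} hold automatically.

From now on indices run over $\{\pm1,\dots,\pm n\}$. Set $\lambda_{\pm j}=\pm c_j$ and $\xi_{-j}=\xi_j$, so that $\lambda_i-\lambda_j\ge\kappa$ for $i>j$, with a constant $\kappa>0$. Define
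\[
w_i=G\xi_i\cdot(\pt u-\lambda_i\px u),\qquad g_i=\frac{\nabla\lambda_i}{4\lambda_i},\qquad a_i=g_i\cdot\xi_i,
\]
and let $\T_i$, $D_i$ be the operators of Section \ref{sec:prelim} with $\lambda=\lambda_i(u)$. Then
\begin{equation}\label{eq:inverse}
\pt u=\frac12\sum_iw_i\xi_i,\qquad\px u=-\frac12\sum_i\frac{w_i}{\lambda_i}\xi_i,
\end{equation}
and the total energy is
\[
E(t)=\frac12\int\bigl(G\pt u\cdot\pt u+K\px u\cdot\px u\bigr)=\frac14\norm{w(t)}_2^2.
\]
For \eqref{eq:vw} we have $w_{-1}=R$, $w_1=S$, and $a_{\pm1}=c'/(4c)$.

\begin{lemma}\label{lem:structure}
There are linear forms $\ell_i,m_i$ and a quadratic form $q_i$ in the variables $(w_j)_{j\ne i}$, with coefficients depending smoothly on $u$, such that every smooth function $u$ satisfies
\begin{equation}\label{eq:w}
\px\lambda_i=\Lambda_i(w),\qquad D_iw_i=Q_i(w)+\xi_i\cdot\E(u),
\end{equation}
where $\Lambda_i=-2a_iw_i+\ell_i$ and $Q_i=a_iw_i^2+m_iw_i+q_i$. Put
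\begin{equation}\label{eq:PSigma}
\begin{aligned}
P_i&=Q_i+\Lambda_iw_i=-a_iw_i^2+(\ell_i+m_i)w_i+q_i,\\
\Sigma_i&=2w_iQ_i+\Lambda_iw_i^2=(\ell_i+2m_i)w_i^2+2q_iw_i.
\end{aligned}
\end{equation}
The coefficient of $w_j^2$ is $g_j$ in $H$ and $-g_j\cdot\xi_i$ in $P_i$. Furthermore,
\begin{equation}\label{eq:cancel}
\sum_i\Sigma_i=0,\qquad\ell_i+2m_i=2\sum_{j\ne i}(g_i\cdot\xi_j)w_j.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\Lambda_i$ follows from \eqref{eq:inverse}. The second derivatives of $u$ cancel in $P_i:=\T_iw_i-\xi_i\cdot\E(u)$, so $P_i$ is a quadratic form in $w$.

To find the coefficient of $w_j^2$, take locally $u=\mathcal U(\vartheta)$, where $\mathcal U'=\xi_j(\mathcal U)$ and $\pt\vartheta+\lambda_j\px\vartheta=0$. The values of $u$ and $\px\vartheta$ at one point can be prescribed. Then $w_j=-2\lambda_j\px\vartheta$, the other $w_i$ vanish, and $\T_j(b(\vartheta)\px\vartheta)=0$ for every smooth $b$. Hence $\T_iw_i=0$ for all $i$, and
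\[
\pt(G\pt u)-\px(K\px u)=-\T_j(\lambda_jG\xi_j\px\vartheta)=0.
\]
Differentiating the eigenvalue equation gives $\xi_j\cdot(\partial_{u_k}K-\lambda_j^2\partial_{u_k}G)\xi_j=\partial_{u_k}(\lambda_j^2)$. Therefore $\E(u)=H=\lambda_j\nabla\lambda_j(\px\vartheta)^2=g_jw_j^2$ and $P_i=-(g_j\cdot\xi_i)w_j^2$. This proves the claims about the coefficients, and also the form of $Q_i=P_i-\Lambda_iw_i$.

Every smooth $u$ satisfies the energy identity
\begin{equation}\label{eq:locen}
\pt\bigl(G\pt u\cdot\pt u+K\px u\cdot\px u\bigr)-2\px\bigl(K\px u\cdot\pt u\bigr)=2\pt u\cdot\E(u).
\end{equation}
In terms of $w$ it reads $\sum_i\T_i(w_i^2)=2\sum_iw_i\,\xi_i\cdot\E(u)$, so $\sum_i\Sigma_i=0$ as a polynomial. The vanishing of the coefficient of $w_i^2w_j$ is the second identity in \eqref{eq:cancel}.
\end{proof}

\begin{definition}\label{def:sol}
A continuous function $u\colon[0,\infty)\times\R\to\R^n$ is a dissipative weak solution of $\E(u)=0$ with data \eqref{eq:data} if
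\begin{enumerate}[label=(\textbf{D.\arabic*})]
\item\label{D1} $t\mapsto(u,\pt u)(t)$ is weakly continuous in $H^1\times L^2$ and equals $(u_0,u_1)$ at $t=0$;
\item\label{D2} $\E(u)=0$ in distributions for $t>0$;
\item\label{D3} $E(t)\le E(0)$ for all $t$, and $\sum_i\T_i(w_i^2+\sigma_i)\le0$ for some singular measures $\sigma_i\ge0$ carried by the sets $\{\nabla\lambda_i(u)=0\}$;
\item\label{D4} $a_i(u)w_i$ is essentially bounded from below on compact subsets of the open set $O_i=\{t>0,\ a_i(u)\ne0\}$.
\end{enumerate}
\end{definition}

For \eqref{eq:vw} with $c'>0$ the measures $\sigma_i$ vanish, and \ref{D4} is the condition of \cite{BHY}. Energy concentrated on $\{c'(u)=0\}$ is also allowed in the conservative theory \cite{BZ}.

\begin{theorem}\label{th:main}
Assume \ref{A1}--\ref{A3}, and let $(u_0^\eps,u_1^\eps)\to(u_0,u_1)$ in $H^1\times L^2$. Let $u^\eps$ be the global solution of \eqref{eq:sys} with data $(u_0^\eps,u_1^\eps)$, given by Lemma \ref{lem:energy}. Every sequence $\eps\to0$ has a subsequence along which
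\[
u^\eps\to u\quad\text{locally uniformly and in }W^{1,p}_\loc([0,\infty)\times\R),\quad1\le p<2,
\]
where $u$ is a dissipative weak solution with data $(u_0,u_1)$. Moreover, $w_i^\eps\to w_i$ in $L^2_\loc(O_i)$, and $w_i\in L^p_\loc(O_i)$ for $p<3$.

If each field is genuinely nonlinear or linearly degenerate, then $u^\eps\to u$ in $H^1_\loc([0,\infty)\times\R)$ and \ref{D3} holds with $\sigma_i=0$.
\end{theorem}

The data need no preparation and may be independent of $\eps$. The proof occupies Sections \ref{sec:energy}--\ref{sec:strong}. We fix $T>0$, and until Section \ref{sec:basic} we omit the superscript $\eps$ and write $v=\pt u$.

\section{Total energy estimate and consequences}\label{sec:energy}

\begin{lemma}\label{lem:energy}
For $\eps>0$ and data in $H^1\times L^2$, the system \eqref{eq:sys} has a unique solution with $u\in C([0,T];H^1)$, $v\in L^2(0,T;H^1)$, and $\pt v\in L^2(0,T;H^{-1})$. It satisfies \eqref{eq:w} and
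\begin{equation}\label{eq:energy}
E(t)+\eps\int_0^t\!\!\int B\px v\cdot\px v=E(0).
\end{equation}
\end{lemma}

\begin{proof}
For $\tau\le1$ let $X$ be the space of functions $v$ on $(0,\tau)\times\R$ with finite norm $\norm v_{L^\infty L^2}+\norm v_{L^2H^1}+\norm{\pt v}_{L^2H^{-1}}$. Recall that $L^1\subset H^{-1}$, and that multiplication by a function in $\R+H^1$ is bounded on $H^{\pm1}$. By the variational theory of parabolic equations, the linear problem
\[
G(u_0)\pt v-\eps\px(B(u_0)\px v)=F,\qquad v(0)=u_1,
\]
has a unique solution, and $\norm v_X\le C_\eps(\norm{u_1}_2+\norm F_{L^2H^{-1}})$. With $u=u_0+\int_0^tv$, the system \eqref{eq:sys} is this problem with
\[
F=(G(u_0)-G(u))\pt v+\eps\px\bigl((B(u)-B(u_0))\px v\bigr)+\px(K\px u)-(\pt G(u))v-H.
\]
The map $v\mapsto u-u_0$ from $X$ to $L^\infty H^1$ has norm at most $\sqrt\tau$. Consequently, on each ball of $X$, the map $v\mapsto F\in L^2H^{-1}$ has size and Lipschitz constant $O(\sqrt\tau)$. The contraction principle gives a unique solution, on an interval whose length depends only on $\eps$ and the norm of the data.

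Smooth functions are dense in the solution class, so \eqref{eq:w} and the integrated form of \eqref{eq:locen} remain valid. The latter is \eqref{eq:energy}. It bounds $(u,v)$ in $H^1\times L^2$ on $[0,T]$, and the solution extends to that interval.
\end{proof}

In particular, uniformly in $\eps$ and $t,s\in[0,T]$,
\begin{equation}\label{eq:holder}
\begin{gathered}
\norm{u(t)}_{H^1}+\norm{w(t)}_2\le C,\\
|u(t,x)-u(s,y)|\le C(|t-s|+|x-y|)^{1/2}.
\end{gathered}
\end{equation}

The viscosity does not smooth $\px u$. The next lemma shows that $\px u$ nevertheless inherits the dissipation of $v$ at wavelengths larger than $\eps$.

\begin{lemma}\label{lem:split}
There is a function $N=N^\eps(t)\ge1$ with $\int_0^TN^2dt\le C$ and $\norm{\px v}_2\le\eps^{-1/2}N$ that has the following property. Every $\omega=\sum_jb_j(u)w_j$ with smooth $b_j$ can be written as $\omega'+\omega''$, where
\[
\norm{\omega'}_2\le C,\qquad\norm{\px\omega'}_2\le C\eps^{-1/2}N,\qquad\norm{\omega''}_2\le C\eps^{1/2}N.
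\]
\end{lemma}

\begin{proof}
Let $p\in H^2$ solve $p-\eps^2\px^2p=\px u$, and put $M^2=\eps\norm{\px p}_2^2+\eps^3\norm{\px^2p}_2^2$. Then
\[
\norm p_2+\eps\norm{\px p}_2\le C,\qquad\eps\norm{\px p}_\infty\le M,\qquad\norm{\pt p}_2\le\norm{\px v}_2.
\]
Testing \eqref{eq:sys} with $\eps\px p$, we obtain
\begin{align*}
\frac d{dt}\,\eps\int Gv\cdot\px p
&=\int\bigl(\eps K\px p\cdot\px p+\eps^3K\px^2p\cdot\px^2p\bigr)
+\eps\int\bigl((\px K)p-H\bigr)\cdot\px p\\
&\quad-\eps^2\int B\px v\cdot\px^2p-\eps\int\px(Gv)\cdot\pt p .
\end{align*}
Here $\norm{(\px K)p-H}_1\le C$ and $\norm{\px(Gv)}_2\le C(1+\norm{\px v}_2)$. By Young's inequality the right-hand side is at least $M^2/C-C(1+\eps\norm{\px v}_2^2)$. The quantity differentiated on the left is bounded, so \eqref{eq:energy} gives $\int_0^TM^2dt\le C$.

Set $N=1+M+\sqrt\eps\norm{\px v}_2$, and let $\omega'$ be obtained from $\omega$ by replacing $\px u$ with $p$. Then $\norm{\omega''}_2\le C\eps^2\norm{\px^2p}_2$ and
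\[
\norm{\px\omega'}_2\le C\bigl(\norm{\px v}_2+\norm{\px p}_2+\norm v_\infty+\norm p_\infty\bigr),
\]
which imply the stated bounds.
\end{proof}

\section{Diagonal form and interaction estimate}\label{sec:diag}

Let $\delta=\eps^{7/8}$, and let $[f]=\eta_\delta*f$ be a standard mollification in $x$, with kernel supported in $[-\delta,\delta]$. For $\omega$ as in Lemma \ref{lem:split} and smooth $b=b(u)$, we have
\begin{gather}
\norm{\omega-[\omega]}_2\le C\eps^{3/8}N,\qquad
\norm{\px[\omega]}_2+\delta\norm{\px^2[\omega]}_2\le C\eps^{-1/2}N,\label{eq:moll}\\
\norm{[b\omega]-b[\omega]}_2+\eps\norm{\px[b\omega]-b\,\px[\omega]}_2\le C\eps^{9/16}N.\label{eq:comm}
\end{gather}
The bounds \eqref{eq:moll} follow from the splitting, since $\eps\le\delta$. For \eqref{eq:comm}, note that if $|y|\le\delta$, then $b(\cdot-y)-b$ is $O(\delta)$ in $L^2$ and $O(\delta^{1/2})$ in $L^\infty$. The first term is therefore at most $C\delta\norm{\omega'}_\infty+C\delta^{1/2}\norm{\omega''}_2\le C\eps^{5/8}N$. The second is at most $C\eps\delta^{-1/2}\norm\omega_2\le C\eps^{9/16}$.

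With $B_{ij}=\frac12\xi_i\cdot B\xi_j$, our new unknowns are
\begin{equation}\label{eq:z}
z_i=[w_i]-\eps\px[\theta_i],\qquad\theta_i=\sum_{j\ne i}\frac{B_{ij}}{\lambda_i-\lambda_j}\,w_j .
\end{equation}
They belong to $H^1(0,T;H^k)$ for every $k$. From \eqref{eq:holder} and \eqref{eq:moll},
\begin{equation}\label{eq:zb}
\begin{gathered}
\norm z_2\le C,\qquad\norm{z-w}_2\le C\eps^{3/8}N,\qquad\norm{\px z}_2\le C\eps^{-1/2}N,\\
\norm z_\infty\le C\min\{\eps^{-7/16},\eps^{-1/4}N\}.
\end{gathered}
\end{equation}
Also $\norm{z-[w]}_2\le C\eps^{1/8}$ at every time. Hence $z(0)$ converges in $L^2$ as $\eps\to0$, with the same limit as $w(0)$.

\begin{lemma}\label{lem:diag}
The functions \eqref{eq:z} satisfy
\begin{equation}\label{eq:diag}
D_iz_i=Q_i(z)+\px J_i+\rho_i,\qquad J_i=\eps B_{ii}\px z_i+h_i,
\end{equation}
where
\begin{equation}\label{eq:negl}
\norm{\rho_i}_1\le C\eps^{3/8}N,\qquad\norm{h_i}_2\le C\eps^{9/16}N.
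\end{equation}
\end{lemma}

\begin{proof}
Write $F\simeq\tilde F$ if $F-\tilde F=\rho+\px h$ with $\rho,h$ bounded as in \eqref{eq:negl}. Mollification preserves this relation. We have
\[
\xi_i\cdot\px(B\px v)=\px^2(\xi_i\cdot Bv)-\px\bigl(\px(B\xi_i)\cdot v\bigr)-\px\xi_i\cdot B\px v .
\]
Since $\xi_i\cdot Bv=\sum_jB_{ij}w_j$, $\eps\norm v_\infty\le C\eps^{3/4}N$, and $\eps\norm{\px v}_2\le\eps^{1/2}N$, it follows that
\begin{equation}\label{eq:step1}
\T_iw_i\simeq P_i(w)+\eps\px^2\sum_jB_{ij}w_j.
\end{equation}
Next, for smooth $b=b(u)$,
\[
\T_i(bw_j)=\px\bigl((\lambda_i-\lambda_j)bw_j\bigr)+(D_jb)w_j+bP_j(w)+\eps b\,\xi_j\cdot\px(B\px v).
\]
Therefore
\begin{equation}\label{eq:step2}
\T_i\theta_i=\px\sum_{j\ne i}B_{ij}w_j+F_0+\px F_1,
\end{equation}
with $\norm{F_0}_1\le CN$ and $\norm{F_1}_2\le C\eps^{1/2}N$. In particular,
\[
\eps\norm{[F_0+\px F_1]}_2\le C(\eps\delta^{-1/2}+\eps^{3/2}\delta^{-1})N\le C\eps^{9/16}N.
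\]
Apply $\eps\px$ to \eqref{eq:step2}, subtract the result from \eqref{eq:step1}, and mollify. The off-diagonal viscous terms cancel, and we are left with
\[
\pt z_i+\px\bigl([\lambda_iw_i]-\eps\px[\lambda_i\theta_i]\bigr)\simeq[P_i(w)]+\eps\px^2[B_{ii}w_i].
\]
By \eqref{eq:comm} the left-hand side is $\simeq\T_iz_i$. By \eqref{eq:comm} and the bound $\eps^2\norm{\px^2[\theta_i]}_2\le C\eps^{5/8}N$, the last term is $\simeq\eps\px(B_{ii}\px z_i)$.

Furthermore $\norm{P_i(w)-P_i(z)}_1\le C\norm{w-z}_2$. For any $f\in L^2$ we can write $[f]-f=\px h$ with $\norm h_2\le C\delta\norm f_2$, and $\delta\norm{P_i(z)}_2\le C\eps^{5/8}N$. Thus $[P_i(w)]\simeq P_i(z)$. Finally, $\T_iz_i-D_iz_i=\Lambda_i(w)z_i\simeq\Lambda_i(z)z_i$, and \eqref{eq:diag} follows.
\end{proof}

By \eqref{eq:zb} and \eqref{eq:negl}, the fluxes satisfy
\begin{equation}\label{eq:J}
\iint|J|^2\le C\eps,\qquad\iint|z|^2|J|^2\le C\eps^{1/8}.
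\end{equation}
Unlike \eqref{eq:RS}, the system \eqref{eq:diag} can be renormalized one equation at a time.

\begin{lemma}\label{lem:renorm}
If $f\in C^2(\R)$, $f(0)=0$, and $f''$ is bounded, then
\begin{equation}\label{eq:renorm}
\begin{split}
\T_if(z_i)&=f'(z_i)Q_i(z)+f(z_i)\Lambda_i(z)+\px\bigl(f'(z_i)J_i\bigr)\\
&\quad-\eps B_{ii}f''(z_i)(\px z_i)^2+\mathcal R,
\end{split}
\end{equation}
where $\iint|\mathcal R|\le C_f\,\eps^{1/16}$.
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:diag} by $f'(z_i)$ gives \eqref{eq:renorm} with
\[
\mathcal R=f'(z_i)\rho_i+f(z_i)\Lambda_i(w-z)-f''(z_i)h_i\px z_i.
\]
By \eqref{eq:zb} and \eqref{eq:negl}, $\norm{\mathcal R}_1\le C_f(\eps^{3/8-1/4}+\eps^{9/16-1/2})N^2$.
\end{proof}

We now introduce a potential that measures the energy approaching the $i$th family, compare \cite{Gli,BZ}. Put $y_i=\sum_{j\ne i}z_j^2$.

\begin{lemma}\label{lem:inter}
We have
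\begin{equation}\label{eq:inter}
\iint z_i^2y_i\le C.
\end{equation}
Moreover, there are functions $Z_i\in W^{1,1}_\loc$ such that
\begin{equation}\label{eq:Z}
0\le Z_i\le C,\qquad|\px Z_i|\le Cy_i,\qquad D_iZ_i\le-(1+y_i)+C|J|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta=\sum_i\iint z_i^2y_i$, which is finite for each $\eps$. No $\Sigma_j$ contains a cube $z_k^3$. Hence \eqref{eq:renorm} with $f(s)=s^2$ gives, for all $j$,
\begin{equation}\label{eq:zsq}
\T_j(z_j^2)\le F+2\px(z_jJ_j),\qquad F\ge0,\qquad\iint F\le C(1+\sqrt\Theta).
\end{equation}
Define
\[
Y_i(t,x)=\sum_{j<i}\int_x^\infty z_j^2\,dx'+\sum_{j>i}\int_{-\infty}^xz_j^2\,dx'.
\]
Then $0\le Y_i\le C$ and $|\px Y_i|\le y_i$. Integrating \eqref{eq:zsq} over half-lines, we find
\[
D_iY_i\le-\kappa y_i+2\sqrt{y_i}\,|J|+2n\norm F_1\le-\frac\kappa2y_i+C|J|^2+2n\norm F_1.
\]
Multiply \eqref{eq:zsq} for $j=i$ by $Y_i$ and integrate. Using \eqref{eq:J}, we obtain
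\[
\frac\kappa2\iint z_i^2y_i\le C+C\iint\bigl(F+z_i^2|J|^2+|z_i|y_i|J|\bigr)\le C(1+\sqrt\Theta).
\]
Summation over $i$ shows that $\Theta\le C$. The functions
\[
Z_i=\frac2\kappa\Bigl(Y_i+2n\int_t^T\norm{F(t')}_1dt'\Bigr)+T-t
\]
then satisfy \eqref{eq:Z}.
\end{proof}

\section{One-sided estimate}\label{sec:oleinik}

A single inequality will give both the Oleinik bound and the absence of concentrations in linearly degenerate fields. Fix $i$, and evaluate $\ell_i,m_i,q_i$ at $z$. Choose a constant $L$ such that
\[
|\ell_i|+2|m_i|+|q_i|\le L(1+y_i).
\]
Set $W=e^{LZ_i}$. Then $1\le W\le W_*$ for a constant $W_*$ independent of $\eps$.

\begin{lemma}\label{lem:compare}
Let $\varphi\ge0$ and $k_0\ge1$ be Lipschitz functions on $[0,T]\times\R$, independent of $\eps$ and constant outside a compact set. For $\sigma\in\{-1,1\}$ put $k=k_0W_*/W$ and $U=(\sigma z_i-k)^+$. Then, as $\eps\to0$ and uniformly in $\tau\in[0,T]$,
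\begin{equation}\label{eq:compare}
\begin{split}
\Bigl[\int\varphi WU^2\Bigr]_{t=0}^{t=\tau}
&\le\iint_{\Pi_\tau}WU^2D_i\varphi\\
&\quad+2\iint_{\Pi_\tau}\varphi WUk\Bigl(\sigma a_i(U+k)-\frac{D_ik_0}{k_0}\Bigr)+o(1).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\varphi$ and $k_0$. We have $U\le|z_i|$ and $\norm{\px k}_2\le C(1+\norm{y_i}_2)\le C\eps^{-7/16}$. Thus $\eps B_{ii}\px k$ obeys the same bound as $h_i$. The proof of Lemma \ref{lem:renorm} therefore applies to $\sigma z_i-k$ with $f(s)=(s^+)^2$, and gives
\[
\T_i(U^2)\le2U(\sigma Q_i-D_ik)+\Lambda_iU^2+2\sigma\px(UJ_i)+\mathcal R,\qquad\iint|\mathcal R|\to0.
\]
Where $U>0$ we have $z_i=\sigma(U+k)$, so that
\[
2\sigma UQ_i+\Lambda_iU^2=2U\bigl(\sigma a_ik(U+k)+m_ik+\sigma q_i\bigr)+(\ell_i+2m_i)U^2.
\]
By \eqref{eq:Z},
\begin{align*}
D_ik&\ge\frac k{k_0}D_ik_0+Lk(1+y_i)-C|J|^2,\\
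D_iW&\le-LW(1+y_i)+C|J|^2.
\end{align*}
Since $k\ge1$, the first of these inequalities absorbs $m_ik+\sigma q_i$. After multiplication by $\varphi W$ and integration, the second absorbs $(\ell_i+2m_i)U^2$. The remaining errors are bounded by
\[
C\iint\Bigl(|\mathcal R|+(1+z_i^2)|J|^2+|z_i|(1+y_i)|J|\Bigr),
\]
which tends to zero by \eqref{eq:J} and \eqref{eq:inter}.
\end{proof}

Below, $\B_r\subset\B_{2r}$ are concentric discs of radii $r$ and $2r$ with closures in $\Pi_T$.

\begin{lemma}\label{lem:oleinik}
Suppose that $-\sigma a_i(u)\ge\beta>0$ on $\B_{2r}$ along a sequence $\eps\to0$. Then
\[
(\sigma z_i-k_*)^+\to0\quad\text{in }L^2(\B_r),\qquad k_*=C\Bigl(1+\frac1{\beta r}\Bigr),
\]
where $C$ is independent of $\beta$ and of the disc.
\end{lemma}

\begin{proof}
Let $\zeta=(1-d^2/(4r^2))^+$, where $d$ is the distance to the center. Then $|D_i\zeta|\le A:=C/r$. For $0<s<1/2$ apply Lemma \ref{lem:compare} with
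\[
\varphi=\zeta^2,\qquad k_0=1+\frac{4A}{\beta(\zeta+s)}.
\]
Since $|D_ik_0|/k_0\le\beta k_0\le\beta k$, we obtain
\[
\iint WU^2\bigl(\beta k\zeta^2-A\zeta\bigr)\le o(1).
\]
The bracket is at least $A\zeta$ where $\zeta\ge s$, and at least $-As$ elsewhere. On $\B_r$ we have $\zeta\ge3/4$ and $k\le k_*:=W_*(1+6A/\beta)$. Hence
\[
\limsup_{\eps\to0}\iint_{\B_r}\bigl((\sigma z_i-k_*)^+\bigr)^2\le Cs,
\]
with $C$ independent of $s$. Let $s\to0$.
\end{proof}

\begin{lemma}\label{lem:LD}
If $a_i\equiv0$, then $z_i^2$ is equi-integrable on $\Pi_T$ along every sequence $\eps\to0$.
\end{lemma}

\begin{proof}
Take $\varphi=1$ and a constant $k_0=M$ in \eqref{eq:compare}, with both signs $\sigma$. This gives
\[
\sup_{t\le T}\norm{(|z_i(t)|-W_*M)^+}_2^2\le W_*\norm{(|z_i(0)|-M)^+}_2^2+o(1).
\]
As $z_i(0)$ converges in $L^2$, the right-hand side vanishes when first $\eps\to0$ and then $M\to\infty$.
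\end{proof}

\section{Higher integrability estimate}\label{sec:highint}

Where $a_i\ne0$, a subquadratic renormalization improves the integrability, as in \cite{XZ,CKR}.

\begin{lemma}\label{lem:highint}
If $|a_i(u)|\ge\beta>0$ on $\B_{2r}$ and $0<\alpha<1$, then $\iint_{\B_r}|z_i|^{2+\alpha}\le C(\alpha,\beta,r)$.
\end{lemma}

\begin{proof}
The function $f(s)=s(1+s^2)^{\alpha/2}$ is admissible in Lemma \ref{lem:renorm}, and
\[
2sf(s)-s^2f'(s)\ge(1-\alpha)|s|^{2+\alpha}.
\]
Moreover,
\[
f'Q_i+f\Lambda_i=-a_i\bigl(2z_if-z_i^2f'\bigr)+O\bigl((1+z_i^2)(1+y_i)\bigr).
\]
Test \eqref{eq:renorm} with a nonnegative function in $C_c^\infty(\B_{2r})$ that equals one on $\B_r$. By \eqref{eq:zb}, \eqref{eq:J}, and \eqref{eq:inter}, all terms except the one containing $a_i$ are bounded. That term is then bounded too, and its integrand has one sign.
\end{proof}

\section{Basic convergence results}\label{sec:basic}

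We restore the superscript $\eps$. From now on $u$, $w$, and $Z_i$ denote limits, and $\T_i$, $D_i$, and all coefficients refer to the limit $u$.

\begin{lemma}\label{lem:basic}
Along a subsequence, $u^\eps\to u$ locally uniformly, $w^\eps\to w$ in $C([0,T];L^2_{\rm weak})$, and $z^\eps\rightharpoonup w$ in $L^2(\Pi_T)$, where $w_i=G\xi_i\cdot(\pt u-\lambda_i\px u)$. On $\Pi_T$ the limit satisfies \ref{D1}, \ref{D4}, and $E(t)\le E(0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:w} and \eqref{eq:energy}, $\pt w^\eps$ is bounded in $L^2(0,T;H^{-1})$. Together with \eqref{eq:holder} and the Arzel\`a--Ascoli theorem, this gives the first two limits and the formula for $w_i$. The third limit follows from \eqref{eq:zb}. Now \ref{D1} follows from \eqref{eq:inverse}, and $E(t)\le E(0)$ from \eqref{eq:energy} and lower semicontinuity.

If $-\sigma a_i(u)\ge2\beta>0$ on $\B_{2r}$, then Lemma \ref{lem:oleinik} applies for small $\eps$, and
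\begin{equation}\label{eq:olimit}
\sigma w_i\le C\Bigl(1+\frac1{\beta r}\Bigr)\quad\text{a.e.\ in }\B_r.
\end{equation}
A covering argument gives \ref{D4}.
\end{proof}

Passing to a further subsequence, we may assume that $z^\eps$ generates a Young measure $\nu$, that $Z_i^\eps\to Z_i$ weakly-$\star$ in $L^\infty$, and that $(z_i^\eps)^2\to\mu_i$ weakly-$\star$ as measures. Bars denote averages with respect to $\nu$, so $\ov{z_i}=w_i$. By \eqref{eq:energy} and \eqref{eq:zb}, $\mu_i=\mu_{i,t}\otimes dt$ with
\begin{equation}\label{eq:mass}
\sum_i\mu_{i,t}(\R)\le\norm{w(0)}_2^2\quad\text{for a.e.\ }t.
\end{equation}
The density $e_i$ of the absolutely continuous part of $\mu_{i,t}$ satisfies $e_i\ge\ov{z_i^2}\ge w_i^2$. Since $\px Z_i^\eps$ is bounded in $L^1(\Pi_T)$, the derivative $\px Z_i$ is a finite measure, and \eqref{eq:Z} and \eqref{eq:J} give
\begin{equation}\label{eq:Zlimit}
0\le Z_i\le C,\qquad D_iZ_i\le-(1+\ov{y_i}).
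\end{equation}

\begin{lemma}\label{lem:equi}
On the open set $\{g_i(u)\ne0\}$ we have $\mu_i=\ov{z_i^2}\,dx\,dt$. The forms $H$, $P_i$, and $\Sigma_i$, evaluated at $(u^\eps,z^\eps)$, are bounded in $L^1(\Pi_T)$ and converge weakly in $L^1_\loc(\Pi_T)$ to $\ov H$, $\ov{P_i}$, and $\ov{\Sigma_i}$.
\end{lemma}

\begin{proof}
By \ref{A3}, either $a_i\equiv0$ or $\{g_i\ne0\}=\{a_i\ne0\}$. Lemmas \ref{lem:LD} and \ref{lem:highint} show in the respective cases that $(z_i^\eps)^2$ is equi-integrable on compact subsets of $\{g_i(u)\ne0\}$. This proves the first claim.

By Lemma \ref{lem:structure}, the three forms are combinations, with coefficients continuous in $u$, of the expressions
\[
z_jz_k,\qquad z_jz_kz_l,\qquad g_jz_j^2,\qquad g_jz_j^2z_k\qquad(j,k,l\text{ distinct}).
\]
By \eqref{eq:inter}, the first is bounded in $L^2$ and the second in $L^{4/3}$. All four monomials in $z$ are bounded in $L^1(\Pi_T)$, so on a compact set we may replace $u^\eps$ by $u$ in the coefficients.

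On the part of a compact set where $|g_j(u)|\ge s>0$, both $z_j^2$ and $z_j\cdot z_jz_k$ are equi-integrable. On the remaining part, the last two expressions have $L^1$ norm at most $Cs$. As $s$ is arbitrary, all four are locally equi-integrable, and Lemma \ref{lem:tools}(i) applies.
\end{proof}

\begin{lemma}\label{lem:limit}
For almost every $(t,x)$ the coordinates $z_i$ are pairwise independent under $\nu_{t,x}$. Let $V_i=\ov{z_i^2}-w_i^2$, and evaluate $\ell_i,m_i$ at $w$. Then
\begin{equation}\label{eq:limit}
\begin{aligned}
\px\lambda_i&=-2a_iw_i+\ell_i,\\
\T_iw_i&=\ov{P_i}=-a_ie_i+(\ell_i+m_i)w_i+\ov{q_i},\\
\T_i\mu_i&\le\ov{\Sigma_i}=(\ell_i+2m_i)e_i+2\ov{q_i}\,w_i+r_i,
\end{aligned}
\end{equation}
where $|r_i|\le C\sum\sqrt{V_iV_jV_k}$, the sum being over $j,k$ such that $i,j,k$ are distinct.
\end{lemma}

\begin{proof}
Use \eqref{eq:renorm} with $f'$ of compact support. The term $\px(f'J_i)$ tends to zero in $H^{-1}$ by \eqref{eq:J}, and the other terms on the right are bounded in $L^1_\loc$. By Lemma \ref{lem:tools}(ii), $\ov{f_1(z_i)f_2(z_j)}=\ov{f_1(z_i)}\;\ov{f_2(z_j)}$ for any two such functions and $i\ne j$. A countable family of them suffices to give pairwise independence.

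The first line of \eqref{eq:limit} is the chain rule. Letting $\eps\to0$ in \eqref{eq:renorm} with $f(s)=s$ and $f(s)=s^2$ gives $\T_iw_i=\ov{P_i}$ and $\T_i\mu_i\le\ov{\Sigma_i}$. We compute these averages from \eqref{eq:PSigma}. Monomials in two variables factor. For distinct $i,j,k$,
\[
\bigl|\ov{z_iz_jz_k}-w_iw_jw_k\bigr|=\bigl|\ov{(z_i-w_i)(z_j-w_j)(z_k-w_k)}\bigr|\le\sqrt{V_i}\sqrt{V_jV_k},
\]
by pairwise independence and the Cauchy--Schwarz inequality. These differences make up $r_i$. Finally, $a_i$ and $\ell_i+2m_i$ vanish where $g_i=0$, by \eqref{eq:cancel}, while $\ov{z_i^2}=e_i$ elsewhere.
\end{proof}

\section{Strong convergence result}\label{sec:strong}

It remains to exclude oscillations. The argument does not use \eqref{eq:olimit}, and so it is valid across the sets $\{a_i(u)=0\}$.

\begin{lemma}\label{lem:strong}
For every $i$ we have $e_i=w_i^2$ almost everywhere in $\Pi_T$.
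\end{lemma}

\begin{proof}
Let $\Phi_i=(e_i-w_i^2)/(1+e_i)$, so that $0\le\Phi_i\le\min\{1,e_i\}$. By \eqref{eq:mass},
\begin{equation}\label{eq:initial}
\sum_i\int\Phi_i(t)\le\norm{w(0)}_2^2-\norm{w(t)}_2^2\quad\text{for a.e.\ }t.
\end{equation}
The right-hand side tends to zero as $t\to0$, by the weak continuity of $w$.

\emph{Step 1: an inequality for $\Phi_i$.} Apply Lemma \ref{lem:Phi} to \eqref{eq:limit}, and put $\Sigma_i'=\ov{\Sigma_i}-r_i$. The numerator in \eqref{eq:Phi} equals
\[
\bigl(e_i\px\lambda_i-2w_i\ov{P_i}+\Sigma_i'\bigr)-\Phi_i\bigl(\px\lambda_i+\Sigma_i'\bigr)+(1-\Phi_i)r_i.
\]
In the first bracket the terms containing $a_i$ and $\ov{q_i}$ cancel, leaving $2(\ell_i+m_i)(e_i-w_i^2)$. The second bracket is bounded in absolute value by $C(1+e_i)(1+\ov{y_i})$. Hence, for some constant $L$,
\[
\T_i\Phi_i\le L(1+\ov{y_i})\Phi_i+\frac{|r_i|}{1+e_i}.
\]
Since $\Phi(w,e)$ increases with $e$, we have $V_j\le\Phi_j(1+\ov{z_j^2})$. Consequently
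\[
\frac{|r_i|}{1+e_i}\le C\,\Gamma\sum_{j>k}\sqrt{\Phi_j\Phi_k},\qquad
\Gamma^2=\Bigl(\sum_l\Phi_l\Bigr)\sum_{j>k}\bigl(1+\ov{z_j^2}\bigr)\bigl(1+\ov{z_k^2}\bigr).
\]
By independence and \eqref{eq:inter}, the product $\ov{z_j^2}\;\ov{z_k^2}=\ov{z_j^2z_k^2}$ is integrable. Thus $\Gamma\in L^2(\Pi_T)$.

Set $\Psi_i=e^{LZ_i}\Phi_i$. Lemma \ref{lem:product} and \eqref{eq:Zlimit} give
\begin{equation}\label{eq:Psi}
\T_i\Psi_i\le F:=C\,\Gamma\sum_{j>k}\sqrt{\Psi_j\Psi_k}\in L^1(\Pi_T).
\end{equation}
Let $I(\tau)=\iint_{\Pi_\tau}F$. From \eqref{eq:Psi} and \eqref{eq:initial},
\begin{equation}\label{eq:PsiI}
\int\Psi_i(t)\le I(t)\quad\text{for a.e.\ }t.
\end{equation}

\emph{Step 2: interaction of the defects.} For $j>k$ and $0<t<\tau$ define
\[
Y(t,x)=\int_x^\infty\Psi_k\,dx'+I(\tau)-I(t).
\]
Then $0\le Y\le I(\tau)$ by \eqref{eq:PsiI}, and $D_jY\le(\lambda_k-\lambda_j)\Psi_k\le-\kappa\Psi_k$ by \eqref{eq:Psi}. Lemma \ref{lem:product} yields $\T_j(Y\Psi_j)\le YF-\kappa\Psi_j\Psi_k$. Integrating and using \eqref{eq:initial}, we get
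\begin{equation}\label{eq:bilinear}
\kappa\iint_{\Pi_\tau}\Psi_j\Psi_k\le I(\tau)^2.
\end{equation}

\emph{Step 3: conclusion.} Let $t_0$ be the largest time in $[0,T]$ with $I(t_0)=0$. If $t_0<T$, then the Cauchy--Schwarz inequality and \eqref{eq:bilinear} give
\[
0<I(\tau)\le C\norm\Gamma_{L^2((t_0,\tau)\times\R)}\,I(\tau),\qquad t_0<\tau\le T.
\]
This is impossible for $\tau$ close to $t_0$. Hence $I\equiv0$, and $\Phi_i=0$ by \eqref{eq:PsiI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:strong} all variances $V_i$ vanish, so $\nu_{t,x}=\delta_{w(t,x)}$. Thus $z^\eps\to w$ locally in measure, and hence in $L^p_\loc$ for $p<2$. By Lemma \ref{lem:highint} the component $z_i^\eps$ converges in $L^p_\loc(O_i)$ for $p<3$. By Lemma \ref{lem:LD} it converges in $L^2_\loc(\Pi_T)$ if the field is linearly degenerate.

Since $w^\eps-z^\eps\to0$ in $L^2(\Pi_T)$, the convergence statements of the theorem follow from \eqref{eq:inverse}. They extend up to $t=0$ because of the uniform bound \eqref{eq:holder}.

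By \eqref{eq:zb} and Lemma \ref{lem:equi}, the term $H$ in \eqref{eq:sys} converges in distributions to $\ov H$, which is its value at $(u,w)$. The other terms on the left of \eqref{eq:sys} are derivatives of expressions linear in $w^\eps$. The right-hand side tends to zero by \eqref{eq:energy}. This proves \ref{D2}.

The measure $\sigma_i=\mu_i-w_i^2\,dx\,dt$ is nonnegative and singular, and it vanishes on $\{g_i(u)\ne0\}$ by Lemma \ref{lem:equi}. It vanishes altogether if the field is genuinely nonlinear or linearly degenerate. Summing the last line of \eqref{eq:limit} over $i$ and using \eqref{eq:cancel} gives $\sum_i\T_i\mu_i\le0$. Together with Lemma \ref{lem:basic}, this proves \ref{D1}, \ref{D3}, and \ref{D4} on $\Pi_T$. A diagonal argument as $T\to\infty$ completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

Our first example is \eqref{eq:vw}. Theorem \ref{th:main} applies whenever $c$ is smooth, $c$ and $c'$ are bounded, and $\inf c>0$. This includes the liquid crystal speed $c^2=k_1\sin^2u+k_3\cos^2u$ for all $k_1,k_3>0$.

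If in addition $c'>0$, the convergence takes place in $H^1_\loc$, and by \ref{D3} the energy is nonincreasing outside a null set of times. Since $u$ is bounded on each $\Pi_T$, the bound \eqref{eq:olimit} on discs of radius comparable to $t$ gives
\[
\pt u-c(u)|\px u|\ge-\frac{C_T}{t}\quad\text{a.e.\ in }\Pi_T.
\]
Every vanishing viscosity limit therefore satisfies the one-sided condition for dissipative solutions in \cite{BHY}.

The second example is the system for splay and twist waves \cite{AH,ZZ12}, with Lagrangian
\[
\frac12\Bigl((\pt\phi)^2-c_{\rm sp}(\phi)^2(\px\phi)^2\Bigr)
+\frac12A(\phi)^2\Bigl((\pt\psi)^2-c_{\rm tw}(\phi)^2(\px\psi)^2\Bigr).
\]
The polarizations are $(1,0)$ and $(0,1/A)$. The twist field is linearly degenerate, and the splay field satisfies the second alternative in \ref{A3}. Suppose that the three coefficients are smooth, bounded with their first derivatives, and bounded away from zero, and that $\inf|c_{\rm sp}-c_{\rm tw}|>0$. Then Theorem \ref{th:main} gives global dissipative solutions as vanishing viscosity limits, for every viscosity matrix allowed by \ref{A1}.

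For the unmodified Oseen--Frank energy one has $A=\sin\phi$, and the two speeds coincide where $\sin\phi=0$. If the splay and twist constants differ, we may alter the coefficients near those states. The theorem then describes the limit, singularities included, as long as the director stays away from them. Passage through these states, where strict hyperbolicity fails, is not covered by our result.

\end{document}
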